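\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\proof}{{\sc Proof.}\quad}
\newcommand{\proofc}{{\sc Proof}\ }
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{A short proof of a Gagliardo-Nirenberg-type inequality\\
for rapidly decaying functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the Gagliardo-Nirenberg-type inequality of Fila and Winkler for
rapidly decaying functions on $\R^n$ follows from Sobolev's inequality by a
single truncation. As a complement, we verify its sharpness without using a
parabolic equation, and we determine how the estimate depends on the integral
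which measures the decay.
\end{abstract}

\section{Introduction}

{\bf The inequality of Fila and Winkler.}\quad
The classical Gagliardo-Nirenberg inequalities (\cite{Gag}, \cite{Nir}) turn a
bound for a function $\varphi$ in a Lebesgue space of low exponent into a bound
for a higher norm of $\varphi$ by a fractional power of a norm of
$\nabla\varphi$. Fila and Winkler (\cite{FW}) found that for rapidly decaying
$\varphi$ this power can be raised to $1$, at the price of a slowly varying
factor. They measure decay by $\int_{\R^n}\cL(\varphi)$, where for small $s$ one
may think of $\cL(s)=\ln^{-\kappa}\frac1s$ or $\cL(s)=\ln^{-\kappa}\ln\frac1s$
with $\kappa>0$.

The purpose of this note is to give a short proof of their main theorem, in the
following form. Throughout, $\|\cdot\|_p$ denotes the norm or quasi-norm of
$L^p(\R^n)$, and $\cL^{-\nu}(s)$ means $(\cL(s))^{-\nu}$.

\begin{theo}\label{main}
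Let $\cL:[0,\infty)\to[0,\infty)$ be bounded, nondecreasing and positive on
$(0,\infty)$, and suppose that with some positive $a$, $s_0$ and $\lambda_0$,
\begin{equation}\tag{H}
  \cL(s)\le(1+a\lambda)\cL(s^{1+\lambda})
  \qquad\mbox{whenever $0<s<s_0$ and $0<\lambda<\lambda_0$.}
\end{equation}
Let $n\ge1$, $r\in[1,\infty)$ and $0<q<\frac{rn}{(n-r)_+}$, so that
\[
  \nu:=\frac1q-\frac1r+\frac1n>0.
\]
Then for each $K>0$ there is $C=C(n,q,r,K,\cL)>0$ such that
\begin{equation}\label{ineq}
  \|\varphi\|_q\le C\,\|\nabla\varphi\|_r\,
  \cL^{-\nu}\big(\|\nabla\varphi\|_r^2\big)
\end{equation}
for every nonnegative $\varphi\in W^{1,r}(\R^n)\setminus\{0\}$ with
$\int_{\R^n}\cL(\varphi)\le K$.
\end{theo}

The case $r=2$, in which $\nu=\frac1q-\frac{n-2}{2n}$, is
\cite[Theorem~1.1]{FW}. The extension to $r\ge1$ is due to Fila and Lankeit
(\cite{FL}). Both papers also assume
$\cL\in C^0([0,\infty))\cap C^1((0,s_0))$, which will not be needed here.

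These are the only earlier proofs known to us, and they follow the same plan.
First, (H) is converted into a differential inequality and a doubling property
for $\cL$. Next, an interpolation lemma (\cite[Lemma~2.3]{FW}), which carries
most of the work, bounds $\|\varphi\|_q$ by a nonlinear function of a higher
Lebesgue norm. Finally, that norm is estimated by the classical
Gagliardo-Nirenberg inequality. This brings $\|\varphi\|_q$ back to the
right-hand side, also inside $\cL$, and a further case analysis is needed to
remove it.

We instead apply Sobolev's inequality to $(\varphi-t)_+$, where
$t=\min\{\|\nabla\varphi\|_r^2,1\}$. This function vanishes outside a set of
measure at most $K/\cL(t)$, which produces the right-hand side of (\ref{ineq})
at once, while the values of $\varphi$ below $2t$ contribute only a multiple of
$\|\nabla\varphi\|_r$. The differential inequality, the doubling property and
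the interpolation lemma all become unnecessary, and no implicit inequality has
to be solved.

The truncation itself is a known device. It is the usual way of passing from
Faber-Krahn inequalities to Nash inequalities; see Grigor'yan (\cite{Gri}) and
Bakry, Coulhon, Ledoux and Saloff-Coste (\cite{BCLS}), as well as \cite{MM} and
\cite[Lemma~4.1]{Sur} for later uses. A power-type lower bound for $\cL$,
Chebyshev's inequality for $\cL(\varphi)$ and a separate treatment of small and
large values of $\varphi$ already occur in the proof of \cite[Lemma~2.3]{FW}.
Our observation is that these suffice once $\varphi$ is truncated at a level
determined by its gradient.

\bigskip
{\bf Sharpness and dependence on $K$.}\quad
In \cite{FW}, the optimality of the exponent $\nu$ is inferred from decay
estimates for the equation $u_t=u^p\Delta u$. Rescaling one bump function gives
more, namely that (\ref{ineq}) is optimal up to a constant factor for every
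value of $\|\nabla\varphi\|_r$. To state this, for $g>0$ and $K>0$ we let
\[
  \Phi(g,K):=\sup\Big\{\|\varphi\|_q \ \Big|\
  0\le\varphi\in W^{1,r}(\R^n),\ \|\nabla\varphi\|_r=g,\
  \int_{\R^n}\cL(\varphi)\le K\Big\}.
\]

\begin{theo}\label{sharp}
In the setting of Theorem~\ref{main}, assume that $\cL(s)\to0$ as $s\searrow0$,
and put $\mu:=\frac1r-\frac1n$. Then there is $C=C(n,q,r,\cL)>0$ such that
\begin{equation}\label{two}
  \frac1C\le\frac{\Phi(g,K)}{K^\nu g\,\cL^{-\nu}(K^{-2\mu}g^2)}\le C
  \qquad\mbox{for all $g>0$ and $K>0$.}
\end{equation}
\end{theo}

This recovers the dependence on $K$ obtained in \cite[Theorem~1.2]{FL}, which
is equivalent to (\ref{FLbound}) below, and it decides when the loss of $\eps$
therein can be avoided.

\begin{cor}\label{cor}
Under the hypotheses of Theorem~\ref{sharp}, for each $\eps>0$ there is $C>0$
such that
\begin{equation}\label{FLbound}
  \Phi(g,K)\le C(1+K^{\nu+\eps})\,g\,\cL^{-\nu}(g^2)
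  \qquad\mbox{for all $g>0$ and $K>0$.}
\end{equation}
The same holds for $\eps=0$ if and only if $r\ge n$.
\end{cor}

Section~2 contains the entire proof of Theorem~\ref{main}. The two
complementary results are derived from it in Section~3. In both sections,
$\cL$, $n$, $q$, $r$ and $\nu$ are as in Theorem~\ref{main}, and
$\cL_\infty:=\sup_{s\ge0}\cL(s)$.

\section{Deriving the inequality by truncation}

\subsection{A consequence of (H)}

All that we need from (H) is that near the origin, $\cL$ dominates every
positive power.

\begin{lem}\label{power}
For each $\eta>0$ there is $C>0$ such that $s^\eta\le C\cL(s)$ for all
$s\in[0,2]$.
\end{lem}
\proof
Fix $\lambda\in(0,\lambda_0)$ and $0<\sigma<\min\{s_0,1\}$. The numbers
$\sigma_k:=\sigma^{(1+\lambda)^k}$, $k\ge0$, decrease to $0$, and iterating (H)
gives $\cL(\sigma)\le(1+a\lambda)^k\cL(\sigma_k)$. Hence, by monotonicity,
\[
  \frac{s^\eta}{\cL(s)}\le\frac{\sigma_k^\eta}{\cL(\sigma_{k+1})}
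  \le\frac{(1+a\lambda)^{k+1}\,\sigma^{\eta(1+\lambda)^k}}{\cL(\sigma)}
  \qquad\mbox{for all } s\in[\sigma_{k+1},\sigma_k].
\]
The right-hand side tends to $0$ as $k\to\infty$, so $s^\eta/\cL(s)$ is bounded
on $(0,\sigma]$. On $[\sigma,2]$ it is at most $2^\eta/\cL(\sigma)$, and for
$s=0$ the claim is trivial.
\qed

\subsection{Sobolev's inequality on a superlevel set}

We recall Sobolev's inequality
\begin{equation}\label{sob}
  \|v\|_{p^\star}\le S(n,p)\|\nabla v\|_p
  \quad\mbox{for all } v\in W^{1,p}(\R^n),
  \qquad \frac1{p^\star}=\frac1p-\frac1n.
\end{equation}
It holds if $1\le p<n$ (\cite[Theorem~9.9]{Bre}), and by the fundamental
theorem of calculus also if $p=n=1$, with $p^\star=\infty$. Combined with
H\"older's inequality, it yields a standard estimate of Faber-Krahn type.

\begin{lem}\label{fk}
There is $C=C(n,q)>0$ such that for all $\varphi\in W^{1,r}(\R^n)$ and $t>0$,
\[
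  \|(\varphi-t)_+\|_q\le C\,\big|\{\varphi>t\}\big|^\nu\,\|\nabla\varphi\|_r.
\]
\end{lem}
\proof
Define $p$ by $\frac1p=\min\{1,\frac1q+\frac1n\}$. Then $1\le p<n$ or $p=n=1$.
Moreover $p^\star\ge q$, and $p\le r$ because $r\ge1$ and $\nu>0$. The set
$E:=\{\varphi>t\}$ has finite measure, and $v:=(\varphi-t)_+$ vanishes outside
$E$ and has weak gradient $\chi_E\nabla\varphi$ (\cite[Lemma~7.6]{GT}). Thus
$v\in W^{1,p}(\R^n)$, and (\ref{sob}) and two applications of H\"older's
inequality give
\[
  \|v\|_q\le|E|^{\frac1q-\frac1{p^\star}}\|v\|_{p^\star}
  \le S|E|^{\frac1q-\frac1{p^\star}}\|\nabla v\|_p
  \le S|E|^{\frac1q-\frac1{p^\star}+\frac1p-\frac1r}\|\nabla\varphi\|_r .
\]
The last exponent equals $\nu$.
\qed

\subsection{Proof of Theorem~\ref{main}}

It remains to choose the level $t$.

\proofc of Theorem~\ref{main}.\quad
Let $c_1$ be the constant from Lemma~\ref{power} for $\eta=\frac q2$, and let
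$c_2$ be that from Lemma~\ref{fk}. Put $g:=\|\nabla\varphi\|_r$, which is
positive since $\varphi$ is not constant, and $t:=\min\{g^2,1\}$.

Where $\varphi>2t$ we have $\varphi\le2(\varphi-t)$. Where $\varphi\le2t$ we
have both $\varphi^{q/2}\le(2g^2)^{q/2}$ and $\varphi^{q/2}\le c_1\cL(\varphi)$.
Therefore
\[
  \varphi^q\le 2^q(\varphi-t)_+^q+2^{q/2}c_1\,g^q\,\cL(\varphi)
  \qquad\mbox{in }\R^n.
\]
Since $\cL$ is nondecreasing, $|\{\varphi>t\}|\le K/\cL(t)$. Integrating and
using Lemma~\ref{fk}, we thus obtain
\[
  \|\varphi\|_q^q\le g^q\,\bigg\{(2c_2)^q\Big(\frac{K}{\cL(t)}\Big)^{q\nu}
  +2^{q/2}c_1K\bigg\}.
\]
Now $\cL(g^2)\le\cL_\infty$, and $\cL(g^2)/\cL(t)\le\cL_\infty/\cL(1)$ because
$t$ equals $g^2$ or $1$. Multiplication by $\cL^{q\nu}(g^2)$ therefore leads to
\[
  \cL^{q\nu}(g^2)\,\|\varphi\|_q^q\le g^q\,\cL_\infty^{q\nu}\,
  \bigg\{(2c_2)^q\Big(\frac{K}{\cL(1)}\Big)^{q\nu}+2^{q/2}c_1K\bigg\},
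\]
which is (\ref{ineq}).
\qed

The proof shows that in Theorem~\ref{main}, (H) may be replaced by the weaker
condition $\liminf_{s\searrow0}s^{-q/2}\cL(s)>0$.

\section{Sharpness and dependence on $K$}

\subsection{Two-sided estimates. Proof of Theorem~\ref{sharp}}

For the lower bound we shall use that squaring the argument changes $\cL$ by at
most a bounded factor.

\begin{lem}\label{square}
There is $B>0$ such that $\cL(s)\le B\cL(s^2)$ for all $s>0$.
\end{lem}
\proof
Take $\lambda$ and $\sigma$ as in the proof of Lemma~\ref{power}, and an
integer $k$ with $(1+\lambda)^k\ge2$. For $s\le\sigma$, (H) and monotonicity
give
\[
  \cL(s)\le(1+a\lambda)^k\cL\big(s^{(1+\lambda)^k}\big)
  \le(1+a\lambda)^k\cL(s^2),
\]
while for $s>\sigma$ we have $\cL(s)/\cL(s^2)\le\cL_\infty/\cL(\sigma^2)$.
\qed

\proofc of Theorem~\ref{sharp}.\quad
Replacing $\varphi(x)$ by $\varphi(K^{-1/n}x)$ multiplies
$\int_{\R^n}\cL(\varphi)$, $\|\varphi\|_q$ and $\|\nabla\varphi\|_r$ by $K$,
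$K^{1/q}$ and $K^\mu$, respectively. Hence
\[
  \Phi(g,K)=K^{1/q}\,\Phi(K^{-\mu}g,1).
\]
As $\frac1q-\mu=\nu$, it suffices to consider $K=1$, and then the upper bound
in (\ref{two}) is Theorem~\ref{main}.

For the lower bound, fix $\zeta\in C_0^\infty(\R^n)\setminus\{0\}$ with
$0\le\zeta\le1$ and with support of measure at most $1$. Given $g>0$ and $m>0$,
let
\[
  \varphi(x):=h\,\zeta(m^{-1/n}x),\qquad
  h:=\frac{g\,m^{-\mu}}{\|\nabla\zeta\|_r}.
\]
Then $\|\nabla\varphi\|_r=g$ and $\|\varphi\|_q=c_1m^\nu g$ with
$c_1:=\|\zeta\|_q/\|\nabla\zeta\|_r$. Since $\cL(0)=0$, we also have
$\int_{\R^n}\cL(\varphi)\le m\cL(h)$. Consequently,
\begin{equation}\label{test}
  \Phi(g,1)\ge c_1m^\nu g\qquad\mbox{whenever } m\cL(h)\le1.
\end{equation}
We first choose $m:=1/(B^2\cL(g^2))$. Then $h/\sqrt g$ is a constant multiple
of $\sqrt g\,\cL^\mu(g^2)$. This tends to $0$ as $g\searrow0$, by boundedness
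of $\cL$ if $\mu\ge0$ and by Lemma~\ref{power} if $\mu<0$. So there is $g_0>0$
such that for all $g<g_0$ we have $h\le\sqrt g$, and hence
$\cL(h)\le\cL(\sqrt g)\le B^2\cL(g^2)=1/m$ by Lemma~\ref{square}. Thus
(\ref{test}) yields
\[
  \Phi(g,1)\ge c_1B^{-2\nu}\,g\,\cL^{-\nu}(g^2)
  \qquad\mbox{for all } g\in(0,g_0).
\]
For the remaining $g$ we choose $m:=1/\cL_\infty$ in (\ref{test}) and find that
\[
  \Phi(g,1)\ge c_1\cL_\infty^{-\nu}\,g
  \ge c_1\Big(\frac{\cL(g_0^2)}{\cL_\infty}\Big)^\nu g\,\cL^{-\nu}(g^2)
  \qquad\mbox{for all } g\ge g_0,
\]
which completes the proof.
\qed

\subsection{Power-type bounds in $K$. Proof of Corollary~\ref{cor}}

Finally, we separate $K$ from $g$ in the argument of $\cL$ in (\ref{two}).

\proofc of Corollary~\ref{cor}.\quad
Since $\Phi$ is nondecreasing in $K$, we only need to verify (\ref{FLbound})
for $K\ge1$. If $r\ge n$, then $K^{-2\mu}\ge1$, so that (\ref{two}) implies
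(\ref{FLbound}) for every $\eps\ge0$.

If $r<n$, then $\mu>0$ and $d:=K^{-2\mu}\le1$. Let $\eta:=\frac{\eps}{4\mu\nu}$.
Lemmata~\ref{power} and \ref{square} and the boundedness of $\cL$ provide
$c_1>0$, independent of $d$, such that
\[
  \cL(ds)\ge\min\big\{\cL(d^2),\cL(s^2)\big\}\ge c_1d^{2\eta}\cL(s)
  =c_1K^{-\eps/\nu}\cL(s)\qquad\mbox{for all } s>0.
\]
Taking $s=g^2$, we obtain (\ref{FLbound}) from (\ref{two}). On the other hand,
(\ref{two}) shows that in this case
$K^{-\nu}\Phi(1,K)\ge\frac1C\cL^{-\nu}(K^{-2\mu})\to\infty$ as $K\to\infty$,
which rules out $\eps=0$.
\qed

\begin{thebibliography}{99}

\bibitem{BCLS}
D.~Bakry, T.~Coulhon, M.~Ledoux and L.~Saloff-Coste,
Sobolev inequalities in disguise.
{\em Indiana Univ. Math. J.} {\bf 44} (1995), 1033--1074.

\bibitem{Bre}
H.~Brezis,
{\em Functional Analysis, Sobolev Spaces and Partial Differential Equations.}
Springer, New York, 2011.

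\bibitem{FL}
M.~Fila and J.~Lankeit,
A Gagliardo-Nirenberg type inequality for rapidly decaying functions.
arXiv:1911.01116.

\bibitem{FW}
M.~Fila and M.~Winkler,
A Gagliardo-Nirenberg-type inequality and its applications to decay estimates
for solutions of a degenerate parabolic equation.
{\em Adv. Math.} {\bf 357} (2019), 106823; arXiv:1710.11312.

\bibitem{Gag}
E.~Gagliardo,
Ulteriori propriet\`a di alcune classi di funzioni in pi\`u variabili.
{\em Ricerche Mat.} {\bf 8} (1959), 24--51.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger,
{\em Elliptic Partial Differential Equations of Second Order.}
2nd ed., Springer, Berlin, 1983.

\bibitem{Gri}
A.~Grigor'yan,
Heat kernel upper bounds on a complete non-compact manifold.
{\em Rev. Mat. Iberoamericana} {\bf 10} (1994), 395--452.

\bibitem{MM}
J.~Mart\'{\i}n and M.~Milman,
A note on Coulhon type inequalities.
{\em Proc. Amer. Math. Soc.} {\bf 142} (2014), 4221--4237.

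\bibitem{Nir}
L.~Nirenberg,
On elliptic partial differential equations.
{\em Ann. Scuola Norm. Sup. Pisa (3)} {\bf 13} (1959), 115--162.

\bibitem{Sur}
P.~S\"urig,
Relative Faber-Krahn inequalities and Trudinger's equation on Riemannian
manifolds. arXiv:2608.07691.

\end{thebibliography}
\end{document}
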